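\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Infinite cop number on a bi-Lipschitz sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgakopoulos found a geodesic metric on $\BS^3$ for which no finite number of cops wins Mohar's game of Cops and Robber. We show that such a metric can be bi-Lipschitz equivalent to the round one, which disproves his conjecture that doubling spaces have finite cop number. We also show that every compact geodesic space of topological dimension at least 3 can be remetrized to have infinite cop number. Such examples cannot be smooth or piecewise linear: every closed Riemannian manifold has cop number exactly 2, and finitely many cops can catch the robber on any finite simplicial complex.
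\end{abstract}

\section{Introduction}

Mohar \cite{MohMin,MohGam} extended the game of Cops and Robber from graphs to compact geodesic metric spaces. The \emph{cop number} $c(X)$ of such a space is the least number of cops who can get arbitrarily close to a robber of the same speed. The \emph{strong cop number} $c_0(X)$ is the least number who can catch him. Mohar proved that $c(X)$ is finite when $X$ is a surface, and conjectured that it is always finite.

Georgakopoulos \cite{Geo} refuted this with a metric on $\BS^3$. He starts from arbitrary graphs of growing cop number and fills them in with tall cells, which gives no control on the geometry of the resulting sphere. He conjectured that $c(X)<\infty$ as soon as $X$ is \emph{doubling}, i.e.\ each ball is covered by a bounded number of balls of half the radius \cite[Conjecture 6.1]{Geo}. Our main result disproves this in a strong form.

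\begin{theorem}\label{main}
There is an absolute constant $C$ such that every compact connected Riemannian manifold $(M,d_0)$ of dimension at least 3 carries a geodesic metric $d$ with $d\le d_0\le Cd$ and $c(M,d)=\infty$.
\end{theorem}

In particular this applies to the round $\BS^3$. The restriction on the dimension is necessary by Mohar's theorem on surfaces. If we ask only for the topology to be preserved, then the space need not be a manifold at all:

\begin{theorem}\label{dim}
Every compact geodesic space of topological dimension at least 3 carries a geodesic metric that induces the same topology and has infinite cop number.
\end{theorem}

This answers \cite[Problem 6.2]{Geo} affirmatively, for every space that has a geodesic metric.

\medskip
How regular can such a metric be? Problem 1.5 of \cite{Geo} asks whether compact Riemannian manifolds have finite cop number. Ir\v{s}i\v{c}, Mohar \& Wesolek proved that $c(M)=2$ for compact hyperbolic manifolds \cite{IMWhyp}, having earlier treated spherical and Euclidean examples \cite{IMWsph}. It turns out that the curvature plays no role. Call a space \emph{non-branching} if two geodesics sharing a non-trivial initial segment agree for as long as both are defined.

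\begin{theorem}\label{two}
Every compact non-branching geodesic space has cop number at most 2. Every closed connected Riemannian manifold of positive dimension has cop number exactly 2.
\end{theorem}

The upper bound also covers $C^{1,1}$ Riemannian metrics and compact Alexandrov spaces of curvature bounded below. Moderate branching still leaves the cop number finite:

\begin{theorem}\label{finite}
Let $X$ be compact and connected.
\begin{enumerate}
\item[(a)] If $X$ is a closed manifold with a Lipschitz Riemannian metric, or a smooth Riemannian manifold with boundary, then $c(X)<\infty$.
\item[(b)] If $X$ is a finite simplicial complex with Euclidean simplices and the induced length metric, then $c_0(X)<\infty$.
\end{enumerate}
\end{theorem}

Part (b) proves \cite[Conjecture 1.4]{Geo}. Two short examples settle two further questions of that paper. Counterexample~1 is a homogeneous space with $c=\infty$, which disproves \cite[Conjecture 6.4]{Geo}. Counterexample~3 has dimension at most 2, $c=1$ and $c_0=\infty$, which answers \cite[Problem 6.3]{Geo} negatively. We have not been able to decide whether the constant in Theorem~\ref{main} can be arbitrarily close to 1; see Section~\ref{FP}.

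\section{Definitions}

\subsection{Metric spaces}\label{MS}

A \emph{game space} is a compact geodesic metric space. A \emph{geodesic} is a shortest path parametrized by arc length. An \emph{$\eta$-local geodesic} is a path $\gamma$ with $d(\gamma(s),\gamma(t))=|s-t|$ whenever $|s-t|\le\eta$. A \emph{local geodesic} is an $\eta$-local geodesic for some $\eta>0$. We write $\dim$ for covering dimension.

We will modify metrics as follows. Let $(X,d_0)$ be a game space. Choose countably many disjoint finite connected graphs embedded in $X$, called \emph{highways}, and give each a length metric of its own. A \emph{route} is a finite sequence of walks and drives, each starting where the previous one ends. A \emph{walk} joins any two points of $X$, and costs their $d_0$-distance. A \emph{drive} follows a path in a highway, and costs the length of that path in the highway. Let $d(p,q)$ be the infimum of the costs of the routes from $p$ to $q$.

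Then $d\le d_0$ is a pseudometric. If it is a metric, then by compactness it induces the topology of $X$. In that case $(X,d)$ is a game space, because every route can be cut into two routes of half the cost.

\subsection{The game}

In the game with $k$ cops on a game space $(X,d)$, the robber chooses all initial positions and an \emph{agility function} $\tau:\mathbb N\to\R_+$ with $\sum_n\tau(n)=\infty$. In step $n$ he moves a distance of at most $\tau(n)$. Having seen this, each cop does the same. The cops \emph{catch} the robber if one of them ends a step at his position. They \emph{win} if the infimum, over all steps and all cops, of the distance to the robber is 0. The least $k$ for which the cops can always win is $c(X)$, and the least $k$ for which they can always catch the robber is $c_0(X)$. Strategies may use the history of the play.

\section{The counterexamples}

The first example illustrates our basic idea, which is to devote one scale to each cop. It is a continuous analogue of the strong products of cycles studied in \cite{NN}.

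\medskip
{\bf Counterexample 1:} Let $X=\prod_{j\ge1}\R/2^{-j}\Z$ with the supremum metric. This is a game space, and its translations are isometries acting transitively. Against $k$ cops the robber takes $\tau\equiv2^{-k-2}$. He starts with his $j$th coordinate antipodal to that of the $j$th cop, for each $j\le k$, and restores this in each of his moves. The $j$th cop then stays at distance at least $2^{-j-1}-2^{-k-2}\ge2^{-k-2}$. Hence $c(X)=\infty$. \qed

\medskip
Here the robber dodges at all scales simultaneously. In a bi-Lipschitz copy of Euclidean space the speeds of these motions would accumulate, so we will let him dodge at only one scale at a time. He does this in the following network, whose layout is reminiscent of Laakso's spaces \cite{Laa}. We use coordinates $(x,y,z)$ on $\R^3$, and $|\cdot|$ denotes the $\ell_1$ norm.

\begin{definition}\label{net}\normalfont
Fix $k\ge1$ and put $u_j:=20^{j-1}$. For each word $a\in\{0,\dots,4\}^k$ let $y(a):=\sum_j a_ju_j$. The \emph{lane} $a$ is the line $\{(x,y(a),0)\mid x\in\R\}$.

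For $1\le j\le k$, the \emph{windows of level $j$} are the intervals
\[W_{j,n}:=[(20n+1)u_j,\ (20n+19)u_j],\qquad n\in\Z.\]
Let $\sigma_n:=1$ for even $n$ and $\sigma_n:=2$ for odd $n$. Given $W_{j,n}$ and a word $a$, obtain $a'$ from $a$ by adding $\sigma_n$ to $a_j$ modulo 5. We join lane $a$, at the left end of the window, to lane $a'$, at its right end, by a \emph{bridge of level $j$}. This is the following curve, parametrized by $x\in W_{j,n}$.
\begin{itemize}
\item Its $y$-coordinate is $y(a)$ on the first third of the window and $y(a')$ on the last third, and is interpolated linearly on the middle third.
\item Its $z$-coordinate is the distance from $x$ to the nearer end of the window, with sign $+$ if $a'_j>a_j$ and sign $-$ otherwise.
\end{itemize}
Let $N=N_k$ be the graph formed by the lanes and bridges, with a vertex at every point where $x$ is an integer. The \emph{length} of a path in $N$ is the total variation of $x$ along it. Finally, put $L=L_k:=200u_k$, and let $N^\circ\subset(\R/L\Z)\times\R^2$ be the finite graph obtained from $N$ by reducing $x$ modulo $L$. We also write $|p-q|$ for the quotient distance.
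\end{definition}

Along a bridge, $y$ and $z$ are 1-Lipschitz functions of $x$. Lemma~\ref{lip} below, with $j=1$, shows that lanes and bridges meet only at the ends of bridges. Thus $N$ is embedded in $\R^3$.

\begin{theorem}\label{tech}
Let $(X,d)$ be a game space obtained from $(X,d_0)$ by adding at least two highways, one of which is a copy of $N_k^\circ$ with the above lengths. Suppose that
\begin{enumerate}
\item[(i)] $d_0(p,q)\ge200|p-q|$ for all $p,q\in N_k^\circ$, and
\item[(ii)] all other highways are at $d_0$-distance at least $L_k$ from $N_k^\circ$.
\end{enumerate}
Then $c(X,d)>k$.
\end{theorem}

We postpone the proof to the next section, and first deduce Theorem~\ref{main}.

\medskip
{\bf Counterexample 2:} Let $R:=L_k/2\pi$. On $N_k^\circ$ we have $0\le y\le5u_k<R/2$. Hence
\[(x,y,z)\mapsto\big((R+y)\cos(x/R),\ (R+y)\sin(x/R),\ z\big)\]
embeds $(N_k^\circ,|\cdot|)$ into $\R^3$ with distortion bounded independently of $k$.

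A Riemannian manifold $(M,d_0)$ of dimension at least 3 contains a 2-bi-Lipschitz copy of a small Euclidean 3-cube. Place in it a scaled copy of each $N_k^\circ$. Let the copies converge to a point, and make them so small that the distance from each one to all the others exceeds its diameter. There are then an absolute constant $A$ and numbers $s_k>0$ such that
\[200s_k|p-q|\le d_0(p,q)\le As_k|p-q|\qquad\text{for }p,q\in N_k^\circ,\]
and the $k$th copy is at distance at least $s_kL_k$ from the others.

Declare these copies to be highways, with the lengths in the $k$th one multiplied by $s_k$. The ends $p,q$ of a path of length $\ell$ in $N_k^\circ$ satisfy $|p-q|\le3\ell$. So the $d_0$-distance between the ends of any route is at most $3A$ times its cost, and $d\le d_0\le3Ad$. After dividing all distances by $s_k$, Theorem~\ref{tech} gives $c(M,d)>k$. This holds for every $k$, which proves Theorem~\ref{main}. \qed

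\medskip
{\bf Remark 1:} The metrics $d$ and $d_0$ agree locally outside a compact 1-dimensional set. The construction works in any game space containing a bi-Lipschitz copy of $[0,1]^3$, with $C$ depending only on the distortion of that copy.

\section{Proof of Theorem \ref{tech}}

Call two words, or their lanes, \emph{$j$-equivalent} if they agree in the digits $j,\dots,k$. Let $N^j\subseteq N$ consist of the lanes with $a_1=\dots=a_{j-1}=0$ and the bridges of level at least $j$ between them. Let $d_j$ be its length metric. Setting the digits below $j$ to zero defines a continuous map $\psi_j:N\to N^j$ that preserves $x$. It sends bridges of level at least $j$ to bridges, and flattens the other bridges onto lanes. Note that $N^1=N$.

\begin{lemma}\label{girth}
Every cycle of $N^j$ has length at least $108u_j$.
\end{lemma}
\begin{proof}
A bridge of level above $j$ has length at least $360u_j$, so consider a cycle that uses none. The digits above $j$ are constant along it. Fix them, and contract the pieces of lanes between consecutive windows of level $j$. We get a simple bipartite graph on $\Z\times\Z_5$, in which $(n,b)$ is adjacent to $(n+1,b)$ and $(n+1,b+\sigma_n)$. Each edge has length $18u_j$.

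Distinct vertices $(n,b),(n,b')$ have one common neighbour in layer $n+1$ if $b-b'=\pm\sigma_n$, and none otherwise. The same holds for layer $n-1$ and $\sigma_{n-1}$. As $\pm1,\pm2$ are distinct modulo 5, there is no 4-cycle. So our cycle uses at least six of these edges.
\end{proof}

\begin{lemma}\label{lip}
If $p,q\in N$ and $|p-q|<u_j/4$, then $d_j(\psi_jp,\psi_jq)\le21|p-q|$.
\end{lemma}
\begin{proof}
We have $\sum_{m<j}4u_m<u_j/4$. So the $y$-coordinates of a class of $j$-equivalent lanes, and of the bridges of level below $j$ between them, lie in an interval of length $u_j/4$ starting at a multiple of $u_j$. Call this interval the \emph{band} of the class. Distinct bands are at least $3u_j/4$ apart.

Give level 0 to the points on lanes, and level $i$ to the interior points of bridges of level $i$. Let $p,q$ have levels $i\le i'$, and put $e:=|p-q|$.

\emph{Case 1: $i'<j$.} The two points lie in the same band, so $\psi_j$ maps them to the same lane, at distance at most $e$.

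\emph{Case 2: $i=i'\ge j$.} Windows of level $i$ are $2u_i$ apart, so $p$ and $q$ lie over the same window. Suppose $z(p)$ and $z(q)$ had opposite signs. Then $|z(p)|,|z(q)|\le e$, so both points would lie over the same outer third of the window. The lanes at that end of their bridges would be $j$-equivalent, and so would have the same $i$th digit. But this digit determines the sign.

Thus the signs agree, and the two bridges are translates of each other in the $y$-direction. Since $y$ is 1-Lipschitz along bridges, the translation is by at most $e$. So they start on $j$-equivalent lanes, and $\psi_j$ maps $p,q$ to the same bridge, at distance at most $e$.

\emph{Case 3: $i<i'$ and $i'\ge j$.} We claim that $i<j$ and $|z(q)|\le10e$. This is clear if $i=0$. Otherwise let $m(x)$ be the distance from $x$ to $20u_i\Z$. Then $m(x(p))=|z(p)|+u_i$. The ends of the windows of level $i'$ lie in $20u_i\Z$, so $m(x(q))\le|z(q)|$. Therefore
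\[u_i\le|z(q)|-|z(p)|+|x(p)-x(q)|\le e.\]
This gives $i<j$ and $|z(q)|\le9u_i+e\le10e$, as claimed.

In particular $|z(q)|<6u_{i'}$, so $q$ lies over an outer third of its window. The nearer end $q'$ of its bridge thus has $y(q')=y(q)$, and is at most $10e$ away along the bridge. The points $p$ and $q'$ lie in the same band, so $d_j(\psi_jp,\psi_jq')=|x(p)-x(q')|\le11e$.
\end{proof}

The robber will use $\tau\equiv1$ and always drive \emph{forward}, i.e.\ with $x$ increasing. We track him in $N$, so that after step $t$ his $x$-coordinate is $t$. For $q\in N$ we write $d(c,q)$ for the distance from $c\in X$ to the image of $q$ in $N^\circ$.

Put $\delta:=1/10$. A cop who is at $c$ after step $t$ \emph{threatens} $q\in N$ at time $t$ if
\[d(c,q)<x(q)-t+\delta.\]
He threatens a set if he threatens one of its points. The triangle inequality gives:
\begin{enumerate}
\item[(T1)] a cop who does not threaten $q$ at time $t$ does not threaten it later;
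\item[(T2)] a cop who threatens $q$ also threatens every point that can be reached from $q$ by driving forward.
\end{enumerate}

Let $r=(t,y(a),0)$ be a vertex on a lane, and let $1\le i\le k$. Let $s\ge t$ be least such that $s$ is the left end of a window of level $i$. The $i$th \emph{target} of $r$ is
\[Z_i(r):=\{(s+2u_i,\,y(b),\,0)\mid b\text{ is $i$-equivalent to }a\}.\]
Thus $Z_1(r)$ is a single point ahead of $r$ on its lane. The position at time $t$ is \emph{safe} if the robber is at such a vertex $r$, and
\begin{equation}\label{safe}
\text{for every $i\le k$, fewer than $i$ cops threaten $Z_i(r)$.}
\end{equation}

The next lemma says that a cop who covers both branches of a fork gains nothing when the robber takes the bridge.

\begin{lemma}\label{fork}
Let $r=(t,y(a),0)$, where $t$ is the left end of a window of level $j$. Let $r':=(t+1,y(a),0)$, and let $r''$ be the other end of the bridge starting at $r$. Suppose that at time $t$ a cop threatens both $Z_j(r')$ and $Z_i(r'')$, where $i\le j$. Then he threatens $Z_i(r)$.
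\end{lemma}
\begin{proof}
Write $u:=u_j$. The targets $Z_j(r')$ and $Z_j(r'')$ lie at $x=t+22u$, and $Z_j(r)$ lies at $x=t+2u$. For $i<j$, the target $Z_i(r)$ lies at $x=t+3u_i$, and $Z_i(r'')$ at $x=t+18u+3u_i$.

Let the cop be at $c$, threatening $q_1\in Z_j(r')$ and $q\in Z_i(r'')$. Let $q_2$ be the point of the lane of $q$ with $x=t+22u$. For $m=1,2$ there is a route $R_m$ from $c$ to $q_m$ of cost less than $22u+\delta$, and we may choose $R_2$ to end with the drive along the lane from $q$ to $q_2$. Merge consecutive walks. By (ii), neither route meets another highway. So $R_m$ starts with a possibly trivial walk from $c$ to some $p_m\in N^\circ$, and all its later walks join points of $N^\circ$.

Let $R$ be the route that follows $R_1$ backwards from $q_1$ to $p_1$, walks to $p_2$, and follows $R_2$ to $q_2$. Let $\ell$ be the total length of its drives, and let $w$ be the sum of $|p-p'|$ over its walks $pp'$. By (i),
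\begin{equation}\label{cost}
\ell+200w<44u+2\delta<45u.
\end{equation}
In particular $w<u/4$. Lift $R$ to $N$, starting at $q_1$. As $x$ varies by less than $L$, the lift ends at $q_2$.

\emph{Step 1: the walks are negligible.} The points $\psi_jq_1$ and $\psi_jq_2$ are joined in $N^j$ by a path $\Pi$ of length $44u$. It runs back along a lane to $\psi_jr$, crosses the bridge starting there, and continues along a lane. By Lemma~\ref{girth},
\begin{equation}\label{Pi}
\text{every $\psi_jq_1$--$\psi_jq_2$ path in $N^j$ of length less than $45u$ contains $\Pi$.}
\end{equation}
By Lemma~\ref{lip}, the image of $R$ under $\psi_j$ yields such a path of length at most $\ell+21w$. So $\ell+21w\ge44u$, and \eqref{cost} gives $179w<2\delta$.

We may therefore apply Lemma~\ref{lip} with $j=1$ to replace each walk of $R$ by a drive in $N$ that costs no more. We obtain a path $P=P_1P_0P_2$ in $N$, of length less than $44u+2\delta$. Here $P_1$ runs from $q_1$ to $p_1$, $P_0$ from $p_1$ to $p_2$, and $P_2$ from $p_2$ to $q_2$. The length of $P_0$ is at most $21w<\delta$, and $P_1,P_2$ each have length less than $22u+\delta$.

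\emph{Step 2: the cop threatens a lane at the fork.} By \eqref{Pi}, the path $\psi_jP$ passes through $\psi_jr$. No bridge of level below $j$ lies over $t$. So $P$ passes through a vertex $v=(t,y(b),0)$ with $b$ $j$-equivalent to $a$. The two parts into which $v$ splits $P$ each have length at least $22u$, and hence less than $22u+2\delta$. Moreover $P_1$ is longer than $22u-2\delta$. Thus the part from $q_1$ to $v$ lies in $P_1$, except possibly for a final piece shorter than $4\delta$.

Edges of $N$ have length 1. So if the length of a path between two vertices exceeds the difference of their $x$-coordinates by less than 1, then deleting its backtracking leaves a path along which $x$ is monotone. Hence the part of $P$ between $v$ and $q_1$ contains a forward path from $v$ to $q_1$. By \eqref{Pi}, its image under $\psi_j$ is one half of $\Pi$. So it starts with the edge from $v$ to $v^+:=(t+1,y(b),0)$.

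As $4\delta<1$, the vertex $v^+$ lies on $P_1$. Walking from $c$ to $p_1$ and then driving along $P_1$ to $q_1$ costs less than $22u+\delta$, of which at least $22u-1$ is spent after $v^+$. Thus $d(c,v^+)<1+\delta$. The cop therefore threatens $v^+$, and by (T2) all later points of lane $b$.

\emph{Step 3: this lane meets $Z_i(r)$.} We must show that $b$ is $i$-equivalent to $a$. We know this for $i=j$, so let $i<j$. The part of $P$ from $v$ to $q$ has length less than $x(q)-t+2\delta$, so it contains a forward path from $v$ to $q$. By \eqref{Pi} again, this path starts with the bridge of level $j$ at $v$. The remainder has length $3u_i$, which is too short to cross a bridge of level $i$ or more. So $b$ agrees with the lane of $q$ in the digits $i,\dots,j-1$. Since $q\in Z_i(r'')$, so does $a$.
\end{proof}

We can now describe the robber's strategy. He starts at the origin and places all $k$ cops on another highway. By (ii), this position is safe. We show that from any safe position, with the robber at $r=(t,y(a),0)$, he can drive forward to another safe position.

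If $t$ is not the left end of a window, he moves to $r'=(t+1,y(a),0)$. The targets do not change, so the new position is safe by (T1).

Otherwise $t$ is the left end of a window of a unique level $j$. Define $r',r''$ as in Lemma~\ref{fork}. We have $Z_i(r')=Z_i(r)$ for $i\ne j$, and $Z_i(r'')=Z_i(r)$ for $i>j$. If fewer than $j$ cops threaten $Z_j(r')$ at time $t$, he moves to $r'$, and again the position is safe.

Suppose then that at least $j$ cops threaten $Z_j(r')$. Let $D$ be the set of cops threatening $Z_{j+1}(r)$, or the set of all cops if $j=k$. Then $|D|\le j$. By (T2), every cop who threatens $Z_j(r')$, or $Z_i(r'')$ for some $i\le j$, belongs to $D$. It follows that \emph{all} members of $D$ threaten $Z_j(r')$. Lemma~\ref{fork} now shows that, for each $i\le j$, every cop threatening $Z_i(r'')$ also threatens $Z_i(r)$. By \eqref{safe} there are fewer than $i$ such cops. The robber crosses the bridge to $r''$, and by (T1) he arrives in a safe position.

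In each case the robber drives towards the first target of his new position, and no cop threatens that point at time $t$. By (T1) and (T2), no cop threatens the robber's own position at any time on the way. This means that all cops stay at distance at least $\delta$ from him. \qed

\section{Arbitrary spaces of dimension at least 3}

We now prove Theorem~\ref{dim}, using three known results.
\begin{enumerate}
\item[(A)] Connected cubic graphs can have arbitrarily large graph-theoretic cop number \cite{And}.
\item[(B)] If a finite connected graph has cop number greater than $k$ and its edges are given length 1, then with $\tau\equiv1$ the robber can stay at distance at least $1/2$ from $k$ cops \cite[Theorem 8 and its proof]{MohGam}.
\item[(C)] For every finite graph $G$ there is $K$ with the following property \cite{Dis,Liu}. For every $\rho>0$, the vertex set of any finite edge-weighted graph with no $G$ minor is covered by three families of sets of diameter at most $K\rho$, where distinct sets of the same family are more than $\rho$ apart.
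\end{enumerate}

\begin{lemma}\label{sub}
Let $G$ be a finite connected cubic graph with edges of length 1. Suppose that a closed ball $\bar B(x,\rho)$ in a game space $(X,d_0)$ has dimension at least 3. Then there are a set $\Gamma\subseteq\bar B(x,2\rho)$ and a Lipschitz map $\pi$ from a neighbourhood of $\Gamma$ to $G$ that restricts to a homeomorphism $\Gamma\to G$.
\end{lemma}
\begin{proof}
Let $S$ be a finite subset of $\bar B(x,\rho)$ whose open $\epsilon$-neighbourhood contains this ball. Join each pair of points of $S$ by a geodesic; these lie in $\bar B(x,2\rho)$. We can choose them one at a time so that their union is a finite graph. Indeed, when a new geodesic first meets an old one, reroute it along the latter up to their last common point, and continue in the same way with the remaining old geodesics. Distances in this graph agree with $d_0$ on $S$.

If the graph has no $G$ minor, apply (C) at scale $2\epsilon$, intersect the resulting sets with $S$, and take their open $\epsilon$-neighbourhoods. These cover $\bar B(x,\rho)$ with multiplicity at most 3 and diameters at most $(2K+2)\epsilon$. This is impossible for small $\epsilon$. So one of our graphs has a $G$ minor and, $G$ being cubic, contains a subdivision $\Gamma$ of $G$.

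Regard $\Gamma$ as a graph whose edges are geodesics. For $p$ in the interior of an edge $e$, let $w(p)>0$ be the distance from $\Gamma\setminus\operatorname{int}e$ to the subarc of $e$ between $p$ and the midpoint of $e$. Give $\Gamma$ the new length element $w\,ds$. Since $w$ decreases towards the ends of $e$, the new distance from $p$ to the nearer end is at most a constant times $d_0(p,q)$, for every $q\in\Gamma\setminus\operatorname{int}e$.

This bounds the new distance of $p,q$ by a constant times $d_0(p,q)$ when they lie on half-edges that meet at a vertex. The same bound holds when they lie on one edge, as $w$ is bounded, and when they lie on disjoint half-edges, by compactness. Rescaling the edges gives a Lipschitz homeomorphism $(\Gamma,d_0)\to G$. To extend it, realise $G$ as a polyhedron in some $\R^m$, extend each coordinate to a Lipschitz function on $X$, and compose with a Lipschitz retraction of a neighbourhood of the polyhedron onto it.
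\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
Let $\dim(X,d_0)\ge3$. Infinitely many points have the property that all closed balls around them have dimension at least 3. Otherwise $X$ would be a countable union of closed sets of dimension at most 2, contrary to the countable sum theorem. Choose disjoint balls $B_k$ around such points, converging to a point $x_\infty$ that lies in none of them.

By (A), choose cubic graphs $G_k$ of cop number greater than $k$. Lemma~\ref{sub} gives $\Gamma_k\subset B_k$ and $\pi_k$, where $\pi_k$ is defined on the closed $\epsilon_k$-neighbourhood of $\Gamma_k$, which we may assume lies in $B_k$. Identify $\Gamma_k$ with $G_k$, and make it a highway with edges of length $s_k$. We take $s_k$ so small that, when all distances in $X$ are divided by $s_k$, the map $\pi_k$ is $\frac12$-Lipschitz for $d_0$ and $\epsilon_k\ge2\diam G_k+3$. Let $d$ be the resulting pseudometric.

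Fix $k$, perform this normalisation, and drop the index $k$. Extend $\pi$ to $X$ arbitrarily, and put $H(p):=\min(d_0(p,\Gamma),\epsilon)$. The function $H$ is constant on each highway, so it is 1-Lipschitz for $d$. If $H(p)\le2\diam G$, then routes of cost less than 2 from $p$ stay in $\{H<\epsilon\}$. Summing over their walks and drives, we get
\begin{equation}\label{sh}
d_G(\pi p,\pi q)+\tfrac12|H(p)-H(q)|\le d(p,q)\qquad\text{whenever }d(p,q)\le1.
\end{equation}
In particular, a point of a highway has positive $d$-distance from every other point. Each remaining point except $x_\infty$ has a neighbourhood free of highways. So $d$ is a metric.

As in the proof of \cite[Theorem 3.4]{Geo}, we give each cop $c$ a \emph{shadow} $s\in G$, and maintain
\[d_G(s,\pi c)\le\tfrac12H(c).\]
Initially the cops are placed at their shadows. Suppose a cop moves from $c$ to $c'$, with $d(c,c')\le1$. If $H(c')\ge2\diam G$, the shadow can stay where it is. Otherwise \eqref{sh} gives
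\[d_G(s,\pi c')\le\tfrac12H(c)+d_G(\pi c,\pi c')\le\tfrac12H(c')+1,\]
so a move of length at most 1 restores the inequality.

The robber stays on $\Gamma$ and plays the strategy (B) against the shadows. If a cop $c$ is within distance 1 of his position $r$, then \eqref{sh} gives
\[d(c,r)\ge\tfrac12H(c)+d_G(\pi c,r)\ge d_G(s,r)\ge\tfrac12.\]
Thus $c(X,d)>k$ for every $k$.
\end{proof}

\section{Spaces with finite cop number}

\subsection{Following the robber}

Let step $n$ last for time $\tau(n)$, and imagine that the robber makes his move along a geodesic at constant speed. He then has a 1-Lipschitz trajectory $r:[0,\infty)\to X$. The cops see each step before making their own. So they may use any strategy in which their trajectories are 1-Lipschitz and depend, up to time $t$, only on $r|_{[0,t]}$.

A cop who is within $\eta$ of the robber at some moment can follow him, and is still within $\eta$ when the step ends. So to prove $c(X)\le k$ it suffices to show that, for each $\eta>0$ and from any position, $k$ cops can get within $\eta$ at some moment. They then do so for $\eta=1,\frac12,\frac13,\dots$ in turn.

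The next lemma uses what Mohar \cite{MohGam} calls a tail. Related statements for particular classes of spaces appear in \cite{BBK,LNP}, and the plan of one cop chasing while another waits ahead is used in \cite{IMWhyp}.

\begin{lemma}\label{tail}
Let $X$ be a game space and let $\eta,\beta,T>0$. One cop can ensure that either he gets within $\eta$ of the robber, or for all sufficiently large $t$ the path $r|_{[t,t+T]}$ is within uniform distance $\beta$ of an $\eta$-local geodesic.
\end{lemma}
\begin{proof}
By the Arzel\`a--Ascoli theorem there is $\epsilon>0$ such that a 1-Lipschitz path $\gamma:[0,T]\to X$ is within $\beta$ of an $\eta$-local geodesic provided that
\begin{equation}\label{almost}
d(\gamma(s),\gamma(s'))\ge|s-s'|-\epsilon\qquad\text{whenever }|s-s'|\le\eta.
\end{equation}
The cop goes to $r(0)$ and then follows the robber's trail with a constant delay $D$, so that at time $t$ he is at $r(t-D)$. As soon as $d(r(t-D),r(t))\le D-\epsilon$, he takes a geodesic to $r(t)$ and resumes following the trail from there. This reduces the delay by at least $\epsilon$, so it happens only finitely often.

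If the final delay $D$ is at most $\eta$, the first alternative holds. Otherwise $d(r(s),r(s+D))>D-\epsilon$ for all large $s$. By the triangle inequality, $r$ then satisfies \eqref{almost} from some time on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Fix $\eta>0$ and put $T:=\eta+\diam X$. As $X$ is non-branching, an $\eta$-local geodesic $[0,T]\to X$ is determined by its restriction to $[0,\eta]$. These paths form a compact set. So there is $0<\beta<\eta/2$ such that any two of them that are within $2\beta$ on $[0,\eta]$ end within $\eta/2$ of each other.

The first cop plays as in Lemma~\ref{tail}. The second plays in rounds of duration $T$. In each round he watches the robber for time $\eta$. He then picks an $\eta$-local geodesic $\gamma:[0,T]\to X$ that is within $\beta$ on $[0,\eta]$ of what he has seen, if there is one, and goes to $\gamma(T)$.

Unless the first cop gets within $\eta$, there is a round in which the robber stays within $\beta$ of an $\eta$-local geodesic $\gamma^*$. In that round $\gamma$ exists, and is within $2\beta$ of $\gamma^*$ on $[0,\eta]$. So at the end of the round the second cop is within $\eta/2+\beta<\eta$ of the robber. Hence $c(X)\le2$.

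Closed Riemannian manifolds are non-branching. Against a single cop on such a manifold, the robber takes $\tau\equiv\theta$, where $3\theta$ is less than the injectivity radius, and starts at distance $\theta$. Whenever the cop is closer than $2\theta$, he moves by $\theta$ along the extension of the geodesic from the cop to himself. Otherwise he stays still. The distance never drops below $\theta$.
\end{proof}

\subsection{Lipschitz Riemannian metrics}

We use the fact that unit speed shortest paths of a Lipschitz Riemannian metric are $C^{1,1}$, with acceleration bounded in terms of the chart only; see \cite{LY} and \cite[Sections 1.2 and 3]{LLS}. The same bound then holds for all local geodesics.

\begin{proof}[Proof of Theorem \ref{finite}(a)]
Let $X$ be a closed $n$-manifold with a Lipschitz metric. For each unit tangent vector $v$, take a chart centred at its base point and orthonormal there, in which $v=e_1$. There are $\rho>0$ and a neighbourhood $V$ of $v$ in the unit tangent bundle with the following properties, where norms are Euclidean. The chart is 2-bi-Lipschitz on $[-3\rho,3\rho]^n$. Every local geodesic $\gamma:[0,2\rho]\to X$ with $\gamma'(0)\in V$ satisfies $\|\gamma(0)\|\le\rho/100$ and $\|\gamma'-e_1\|\le1/10$.

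Cover the unit tangent bundle by finitely many such $V$, and assign a cop to each. Given $\eta$, choose $\theta\le\eta/6$ smaller than every $\rho/10$, and put $\beta:=\theta/100$. One more cop plays as in Lemma~\ref{tail}, with $T$ the largest value of $2\rho$.

The others play in rounds. Before each round, each of them goes to the point $\rho e_1$ of his chart. During the round he stays in the hyperplane $x_1=\rho$. At intervals of $\theta$ he aims at the orthogonal projection of the robber onto this hyperplane, and moves towards that point at Euclidean speed $1/2$, stopping if he reaches it. He stays still if the robber is outside his cube.

Unless the tail gets within $\eta$, there is a round in which the robber stays within $\beta$ of a local geodesic $\gamma$. Consider a cop with $\gamma'(0)\in V$. The robber's projection starts within $\rho/50$ of him, and moves by at most $\theta/4$ between aiming times. So from time $\rho/2$ on, he is within $\theta/4$ of it at every aiming time. The path $\gamma$ crosses the hyperplane between times $0.8\rho$ and $1.2\rho$. At the next aiming time the cop is within $3\theta$ of the robber in the chart, and so within $\eta$ in $X$.

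Finally, the double of a smooth Riemannian manifold $X$ with boundary has a Lipschitz metric, and folding it gives a 1-Lipschitz retraction onto $X$. The images of cops who win on the double win on $X$.
\end{proof}

\subsection{Simplicial complexes}

We adapt the guarding idea of Aigner and Fromme \cite{AF}, by means of the following lemma.

\begin{lemma}\label{fold}
Let $Y$ be a finite Euclidean or spherical simplicial complex with its length metric. There are finitely many 1-Lipschitz maps, each from $Y$ to one of its simplices, such that every point of $Y$ is fixed by one of them.
\end{lemma}
\begin{proof}
We use induction on the dimension. By compactness it suffices to find finitely many such maps whose fixed points cover a neighbourhood of a given point $p$. If $p$ is isolated, a constant map will do.

Otherwise subdivide so that $p$ is a vertex. Its link $\Lambda$ is a spherical complex of lower dimension. For small $\epsilon$, the ball $B(p,3\epsilon)$ is isometric to the corresponding ball in the Euclidean or spherical cone over $\Lambda$ \cite[Theorem I.7.39]{BH}. Write its points as $(t,v)$, with $t<3\epsilon$ and $v\in\Lambda$. Putting $\alpha:=\min(\pi,d_\Lambda(v,v'))$, the distance $d$ between $(t,v)$ and $(t',v')$ is given in the two cases by
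\[d^2=(t-t')^2+4tt'\sin^2\tfrac\alpha2,\qquad
\sin^2\tfrac d2=\sin^2\tfrac{t-t'}2+\sin t\,\sin t'\,\sin^2\tfrac\alpha2.\]

Let $\phi(t):=\max(0,\min(t,2\epsilon-t))$. For each of the maps $f$ provided for $\Lambda$ by induction, define $F(t,v):=(\phi(t),f(v))$ on the ball, and $F:=p$ elsewhere. The image of $F$ lies in one simplex. As $\phi$ is 1-Lipschitz and $\phi(t)\le t$, the formulas show that $F$ is locally 1-Lipschitz, and hence 1-Lipschitz. Every point of $B(p,\epsilon)$ is fixed by one of these maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
Let $f:X\to\sigma$ be one of the maps of Lemma~\ref{fold}, where $\sigma\subset\R^n$ is an $n$-simplex. The point $f(r)$ moves by at most $\tau(m)$ in step $m$. We show that $n+1$ cops can catch it, after which one of them stays on it for good. Once this is done for all the maps, the robber is caught, as he is at a fixed point of one of them.

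We may assume $n\ge1$, and we use parallel pursuit \cite{Psh}. Place $n+1$ virtual cops at the vertices of a simplex in $\R^n$ containing $\sigma$ in its interior. The real cops go to their nearest-point projections in $\sigma$, and then stay on these projections. This is possible because the projection is 1-Lipschitz.

When the real cops are in place, write the virtual positions as $f(r)+\lambda_ie_i$, with unit vectors $e_i$ and $\lambda_i>0$. The origin is interior to the convex hull of the $e_i$. So there is $\alpha\in(0,1]$ such that every $w\in\R^n$ has $\langle w,e_i\rangle\ge\alpha\|w\|$ for some $i$.

When $f(r)$ moves by $w$ in a step of length $\tau$, the $i$th virtual cop moves by $w-\mu_ie_i$, where $\mu_i\in[0,\lambda_i]$ is as large as is allowed. This preserves $e_i$ and decreases $\lambda_i$ by $\mu_i$. For an index $i$ with $\langle w,e_i\rangle\ge\alpha\|w\|$ we have
\[\|w-\alpha\tau e_i\|^2\le\|w\|^2-2\alpha^2\tau\|w\|+\alpha^2\tau^2\le\tau^2,\]
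since the middle expression is convex in $\|w\|$ and is at most $\tau^2$ at $\|w\|=0$ and $\|w\|=\tau$. So in each step either some $\lambda_i$ becomes 0, or $\sum_i\lambda_i$ drops by at least $\alpha\tau$. As $\sum_m\tau(m)=\infty$, some virtual cop reaches $f(r)\in\sigma$, and so does the real one.
\end{proof}

\subsection{Approaching without catching}

Our last example adapts Besicovitch's outward spiral, which was used in $\ell^2$ in \cite{IMWsph}.

\medskip
{\bf Counterexample 3:} For $m\ge1$ let $G_m$ be a finite connected graph of girth at least 5 and minimum degree greater than $m$. Give its edges a length $\theta_m$ so small that its diameter is at most $2^{-m}$. Start with $G_1$, and for each $m$ attach a new copy of $G_{m+1}$ at every vertex of every copy of $G_m$. The completion $Y$ of the union is a game space. It retracts onto finite graphs with arbitrarily small fibres.

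Let $X=\{(t,v)\mid0\le t\le1,\ v\in Y\}$ be the unit ball in the Euclidean cone over $Y$. This is a game space. It maps to cones over finite graphs with arbitrarily small fibres, so $\dim X\le2$.

A geodesic in a Euclidean cone either consists of radial segments, or lies over a geodesic of the base and unrolls to a straight segment in the plane \cite[Proposition I.5.10]{BH}. So along a local geodesic with parameter $s$, the function $t^2-s^2$ is affine. Hence local geodesics in $X$ have length at most 2, and Lemma~\ref{tail} with $T=3$ gives $c(X)=1$.

Against $k$ cops, the robber starts over a vertex of a copy of $G_k$, with the cops at the apex. For $m=k,k+1,\dots$ he makes $\lceil1/\theta_m\rceil$ steps over a copy of $G_m$, and then passes to the copy of $G_{m+1}$ attached at his current vertex. Each step leads from $(t,v)$ to a point $(t/\cos\theta_m,v')$, where $v'$ is a neighbour of $v$ in the current copy.

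Such a step has length $\tau=t\tan\theta_m$, which does not depend on his choices. We have $\sum_m\lceil1/\theta_m\rceil\theta_m^2<\infty$, so $t$ stays below 1 if it is small enough initially. Each $m$ contributes at least the initial value of $t$ to the sum of the step lengths, so this sum diverges.

In each step he has more than $k$ options. Any two of them are at distance $2\tau$, and by the girth assumption their only midpoint is his current position. So each cop can reach at most one option, and he takes one that no cop can reach. Thus $c_0(X)=\infty$. \qed

\section{Further problems}\label{FP}

Theorems~\ref{main} and~\ref{finite} leave a gap between bounded distortion and Lipschitz regularity. Our proof of Lemma~\ref{fork} needs walking to be slower than driving by a large factor, so it says nothing about the following.

\begin{problem}
Is there, for every $\epsilon>0$, a geodesic metric on $\BS^3$ with infinite cop number that is $(1+\epsilon)$-bi-Lipschitz to the round one? Is there a continuous Riemannian metric with infinite cop number?
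\end{problem}

Theorem~\ref{two} concerns only approaching the robber.

\begin{problem}
Is $c_0(M)$ bounded by a function of $\dim M$ for closed Riemannian manifolds $M$?
\end{problem}

Finally, we have not resolved \cite[Problem 1.3]{Geo}. In the following form it is the natural counterpart of Theorem~\ref{dim}.

\begin{problem}
Does every game space carry a geodesic metric that induces the same topology and has finite cop number?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AF} M.~Aigner and M.~Fromme. A game of cops and robbers. \emph{Discrete Appl. Math.} 8 (1984), 1--12.
\bibitem{And} T.~Andreae. Note on a pursuit game played on graphs. \emph{Discrete Appl. Math.} 9 (1984), 111--115.
\bibitem{BBK} M.~Bramson, K.~Burdzy and W.~Kendall. Rubber bands, pursuit games and shy couplings. arXiv:1207.0597.
\bibitem{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
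\bibitem{Dis} M.~Distel. Proper minor-closed classes of graphs have Assouad--Nagata dimension 2. arXiv:2308.10377.
\bibitem{Geo} A.~Georgakopoulos. Compact metric spaces with infinite cop number. arXiv:2309.03757.
\bibitem{IMWsph} V.~Ir\v{s}i\v{c}, B.~Mohar and A.~Wesolek. Cops and Robber game in higher-dimensional manifolds with spherical and Euclidean metric. arXiv:2211.02290.
\bibitem{IMWhyp} V.~Ir\v{s}i\v{c}, B.~Mohar and A.~Wesolek. Cops and Robber on hyperbolic manifolds. arXiv:2402.05753.
\bibitem{Laa} T.~Laakso. Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality. \emph{Geom. Funct. Anal.} 10 (2000), 111--123.
\bibitem{LLS} C.~Lange, A.~Lytchak and C.~S\"amann. Lorentz meets Lipschitz. arXiv:2009.08834.
\bibitem{Liu} C.-H.~Liu. Assouad--Nagata dimension of minor-closed metrics. arXiv:2308.12273.
\bibitem{LNP} G.~L\'opez-Acedo, A.~Nicolae and B.~Pi\c{a}tek. Geodesic rays, the ``Lion-Man'' game, and the fixed point property. arXiv:1905.08334.
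\bibitem{LY} A.~Lytchak and A.~Yaman. On H\"older continuous Riemannian and Finsler metrics. \emph{Trans. Amer. Math. Soc.} 358 (2006), 2917--2926.
\bibitem{MohMin} B.~Mohar. Min-max theorem for the game of Cops and Robber on geodesic spaces. arXiv:2112.03018.
\bibitem{MohGam} B.~Mohar. The game of Cops and Robber on geodesic spaces. arXiv:2205.11633.
\bibitem{NN} S.~Neufeld and R.~Nowakowski. A game of cops and robbers played on products of graphs. \emph{Discrete Math.} 186 (1998), 253--268.
\bibitem{Psh} B.~N.~Pshenichnyi. Simple pursuit by several objects. \emph{Cybernetics} 12 (1976), 484--485.
\end{thebibliography}

\end{document}
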